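\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tail}{Tail}

\title{Exterior Shifting of Surfaces of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that computes the exterior shifting of an $n$-vertex triangulation of a closed surface of Euler genus $g$, in characteristic zero, in time $O(n)+2^{O(g)}$. When the genus is unbounded, we show that the problem is polynomial-time equivalent to symbolic determinant identity testing. We also show that all the possible shiftings of a surface can be read off its triangulations with $O(g)$ vertices, and that a conjecture of Keehn and Nevo on these shiftings fails whenever $g\ge 3$.
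\end{abstract}

\section{Introduction}

Exterior algebraic shifting, due to Kalai~\cite{Kalai84}, replaces a simplicial complex $K$ by a shifted complex $\Delta(K)$ with the same face numbers and Betti numbers; see \cite{BK} and the survey~\cite{KalaiSurvey}. It is defined through ranks of matrices of polynomials, so it can be computed quickly with the help of random substitutions. Kalai asked whether there is a deterministic polynomial-time algorithm~\cite[Sec.~2.6]{KalaiSurvey}. Della Vecchia, Joswig and Lenzen~\cite{DJL} have given a Las Vegas algorithm that is fast in practice, but it comes with no polynomial bound.

For triangulated surfaces more is known. The shifting of a $2$-sphere depends only on its number of vertices. Keehn and Nevo~\cite{KN}, whose work is the closest to ours, gave deterministic algorithms in characteristic zero that run in time $O(n^5)$ for the projective plane and $O(n^8)$ for the torus and the Klein bottle. They also listed all the shiftings of these three surfaces. Their proofs rest on computer calculations that start from the lists of irreducible triangulations, and they asked for extensions to higher genus. For an arbitrary surface, Bulavka, Nevo and Peled~\cite{BNPtypical} have since found the shifting that a random Delaunay triangulation has with high probability.

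First, we solve the algorithmic problem for all surfaces. In this paper a \emph{surface} $\Sigma$ is closed and connected, and $g=2-\chi(\Sigma)$ is its Euler genus. The results are stated in characteristic zero, as in~\cite{KN}. They hold with the same proofs in characteristic $2$, and for orientable surfaces in every characteristic.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given an $n$-vertex triangulation $K$ of any surface, computes $\Delta(K)$ in time $O(n)+2^{O(g)}$. The implied constants do not depend on the surface.
\end{theorem}

Thus the time is linear on every fixed surface, and it is polynomial as long as $g=O(\log n)$.

The proof uses neither irreducible triangulations nor a computer. Its key ingredient concerns \emph{$4$-stresses}, the linear dependencies among edges in Kalai's $4$-hyperconnectivity matroid~\cite{KalaiHyper}. Together with their homology classes they determine $\Delta(K)$, and we show that they occupy a bounded part of $K$.

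\begin{theorem}\label{thm:support}
In a triangulation of a surface of Euler genus $g$, there is a set of at most $25g$ vertices that contains the support of every $4$-stress.
\end{theorem}

A relative version of this theorem lets us find, by local deletions, a subgraph of size $O(g)$ that carries all the $4$-stresses.

Second, we consider unbounded genus. \emph{Symbolic determinant identity testing} (SDIT) is the problem of deciding whether a square matrix of affine linear forms has identically zero determinant. A deterministic polynomial-time algorithm for it would imply new circuit lower bounds~\cite{KI}. Keehn and Nevo suggested that shifting surfaces of unbounded genus might be as hard as SDIT~\cite[Sec.~6]{KN}, and we confirm this.

\begin{theorem}\label{thm:hard}
Computing the exterior shifting of a triangulated surface is equivalent to SDIT under deterministic polynomial-time Turing reductions. This remains true if the surface is orientable and only the edges of the shifting are required.
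\end{theorem}

So the running time in Theorem~\ref{thm:alg} can be made polynomial in $n$ and $g$ if and only if SDIT is in $\mathsf{P}$.

Third, we turn to the possible shiftings. Let $\Tail(K)$ be the set of all edges $\{a,b\}$ and triangles $\{1,a,b\}$ of $\Delta(K)$ with $4\le a<b$. The rest of $\Delta(K)$ depends only on $n$ and the surface (Corollary~\ref{cor:read}).

\begin{theorem}\label{thm:list}
There is an absolute constant $C$ with the following property. Let $\Sigma$ have Euler genus $g\ge1$, and let $\mathcal L(\Sigma)$ be the set of tails of its triangulations. Then for every $n\ge Cg$, every member of $\mathcal L(\Sigma)$ is the tail of an $n$-vertex triangulation of $\Sigma$. The set $\mathcal L(\Sigma)$ can be computed in time $2^{O(g\log (g+1))}$, and it has $2^{\Theta(\sqrt g)}$ members as $g\to\infty$.
\end{theorem}

From their lists for $g\le2$, Keehn and Nevo conjectured that for every triangulated surface $K$ and all edges $\sigma<_{\mathrm{lex}}\sigma'$ of $\Delta(K)$, if $\{1\}\cup\sigma'$ is a face of $\Delta(K)$ then so is $\{1\}\cup\sigma$~\cite[Conj.~1.3]{KN}.

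\begin{proposition}\label{prop:conj}
Every surface with $g\ge3$ has a triangulation for which this conjecture fails.
\end{proposition}

\textbf{Outline.} Section~\ref{sec:prelim} collects background and expresses the shifting in terms of stresses. In Section~\ref{sec:support} we prove Theorem~\ref{thm:support}, and in Section~\ref{sec:alg} we deduce Theorem~\ref{thm:alg}. Section~\ref{sec:list} proves Theorem~\ref{thm:list} and Proposition~\ref{prop:conj}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Section~\ref{sec:remarks} says what remains open. The Appendix proves a fact about area rigidity that we use as a tool.

\section{Preliminaries}\label{sec:prelim}

Fix a prime field $\F$. Throughout, we assume that $\F=\Q$, or $\F=\F_2$, or the surface is orientable. Betti numbers $\beta_i$ are taken over $\F$.

\subsection{Combinatorial Topology}

Graphs are simple unless stated otherwise, and embeddings are piecewise linear. An embedding is \emph{cellular} if all its faces are open disks. By Euler's formula, an $n$-vertex triangulation of $\Sigma$ has $3n-6+3g$ edges and $2n-4+2g$ triangles, and $\beta_1-\beta_2=g-1$. An $N$-vertex graph embedded in $\Sigma$ has at most $3N+3g$ edges, and at most $2N+2g$ edges if it is bipartite.

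\begin{lemma}\label{lem:sep}
There are absolute constants $r$ and $C_0$ such that every $N$-vertex graph $G$ embedded in a surface of Euler genus $g$ has a set $Z$ of at most $N/50+C_0g$ vertices for which every vertex outside $Z$ has degree at most $r$ in $G$, and every component of $G-Z$ has at most $r$ vertices.
\end{lemma}

\begin{proof}
By a theorem of Djidjev and Venkatesan~\cite{DV}, which covers both orientable and nonorientable surfaces, one can make $G$ planar by deleting $O(\sqrt{gN})$ vertices. This number is at most $N/100+O(g)$. By Lipton and Tarjan~\cite{LT}, deleting $O(N/\sqrt r)$ further vertices leaves components with at most $r$ vertices. At most $(6N+6g)/r$ vertices have degree greater than $r$. Let $Z$ be the union of these three sets, with $r$ a large enough constant.
\end{proof}

\subsection{Algebraic Shifting}

Let $K$ be a simplicial complex on $V=[n]$. Let $\KK$ be the field of rational functions over $\F$ in indeterminates $x_{iv}$, where $i\ge1$ and $v\in V$. In the exterior face ring $\bigwedge K=\bigwedge\KK^V/(e_\sigma:\sigma\notin K)$, put $f_i=\sum_v x_{iv}e_v$ and $f_\sigma=\bigwedge_{i\in\sigma}f_i$. Then $\Delta(K)$ consists of the sets $\sigma\subseteq[n]$ for which $f_\sigma$ is not spanned by the $f_\tau$ with $|\tau|=|\sigma|$ and $\tau<_{\mathrm{lex}}\sigma$. Rescaling the $e_v$ is an automorphism of $\bigwedge K$, so from now on we set $x_{1v}=1$ for all $v$.

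\begin{theorem}[\cite{BK,KalaiSurvey}]\label{thm:BK}
$\Delta(K)$ is a simplicial complex with the same face numbers as $K$. It is shifted, that is, closed under replacing a vertex of a face by a smaller vertex outside that face. If $K$ is shifted then $\Delta(K)=K$. If $\dim K=2$, then exactly $\beta_2(K)$ triangles of $\Delta(K)$ avoid the vertex $1$.
\end{theorem}

Chains have coefficients in $\KK$. We identify a $1$-chain $\omega$ with the alternating $V\times V$ matrix whose entry $\omega_{vu}$ is the coefficient of the oriented edge $vu$. Write $x_i$ for the column vector $(x_{iv})_{v\in V}$. When $k$ is understood, write $P_v=(x_{1v},\dots,x_{kv})\in\KK^k$.

\begin{definition}
A $1$-chain $\omega$ is \emph{$k$-balanced} at a vertex $v$ if $\sum_u\omega_{vu}P_u=0$. It is a \emph{$k$-stress} if it is $k$-balanced at every vertex, that is, if $\omega x_i=0$ for all $i\le k$. Let $S_k(K)$ be the space of $k$-stresses of a complex or graph $K$, and let $T_k(K)$ be the space of $2$-chains $c$ with $\partial c\in S_k(K)$. Their dimensions are $s_k=s_k(K)$ and $t_k=t_k(K)$.
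\end{definition}

The $1$-stresses are the $1$-cycles, and $S_1\supseteq S_2\supseteq\cdots$. Any $k$ of the vectors $P_u$ are linearly independent, which gives the following.

\begin{lemma}\label{lem:degree}
If $\omega$ is $k$-balanced at $v$, then row $v$ of $\omega$ is zero or has at least $k+1$ nonzero entries. In particular, deleting a vertex of degree at most $k$ from a graph does not change $S_k$.\qed
\end{lemma}

The first part of the next lemma is the dual form of the corank formulas in \cite[Sec.~2.2]{KN}.

\begin{lemma}\label{lem:dictionary}
Let $K$ have dimension at most $2$, and let $k\ge1$. Then $s_k$ is the number of edges of $\Delta(K)$ disjoint from $[k]$, and $t_k$ is the number of triangles of $\Delta(K)$ that are not of the form $\{1<a<b\}$ with $a\le k$. Moreover,
\begin{equation}\label{eq:tk}
t_k=\beta_2+\dim\ker\bigl(S_k(K)\to H_1(K;\KK)\bigr).
\end{equation}
\end{lemma}

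\begin{proof}
View $\bigwedge^{i+1}K$ as the space of $i$-cochains, so that multiplication by $f_1$ is the coboundary map. The pairs that meet $[k]$ form a lexicographic initial segment. The corresponding $f_\sigma$ span the same space $U$ as the $f_i\wedge e_v$ with $i\le k$ and $v\in V$. So $\dim U$ edges of $\Delta(K)$ meet $[k]$, and the annihilator of $U$ is $S_k$. Likewise the triples $\{1<a<b\}$ with $a\le k$ form an initial segment. The corresponding $f_\sigma$ span $f_1\wedge U$, whose annihilator is $T_k$. Finally, $\partial$ maps $T_k$ onto the space of null-homologous $k$-stresses, with kernel $H_2(K;\KK)$.
\end{proof}

We also need the following statement. Bulavka, Nevo and Peled~\cite{BNPvolume} conjectured it, and proved it for $g\le2$ in characteristic zero. To keep the paper self-contained we prove it in the Appendix.

\begin{proposition}\label{prop:area}
If $K$ is an $n$-vertex triangulation of a surface, then $\{1,3,n\}\in\Delta(K)$.
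\end{proposition}

\begin{corollary}\label{cor:read}
Let $K$ be an $n$-vertex triangulation of a surface. The edges and triangles of $\Delta(K)$ outside $\Tail(K)$ are all the pairs that meet $[3]$, all the triples that contain $\{1,2\}$ or $\{1,3\}$, and, if $\beta_2=1$, the triple $\{2,3,4\}$. We have $s_3=3g$ and $t_3=2g+1$. For $4\le a<b$,
\begin{align*}
\{a,b\}\in\Delta(K)&\iff b-a\le s_{a-1}-s_a,\\
\{1,a,b\}\in\Delta(K)&\iff b-a\le t_{a-1}-t_a.
\end{align*}
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:area} and Theorem~\ref{thm:BK}. There are $3n-6$ pairs that meet $[3]$, and $2n-5$ triples that contain $\{1,2\}$ or $\{1,3\}$. The rest follows from Lemma~\ref{lem:dictionary} and shiftedness.
\end{proof}

\section{The Support of a Stress}\label{sec:support}

We show that a $4$-stress has low rank as a matrix, and that on a surface this forces it to have few nonzero rows. For the algorithm we must also allow some vertices to be unbalanced.

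\begin{definition}
Let $G$ be a graph on $V$ and let $X\subseteq V$. We denote by $S_k(G,X)$ the space of $1$-chains of $G$ that are $k$-balanced at every vertex of $X$. For a $1$-chain $\omega$, we denote by $\omega_X$ its $X\times V$ submatrix.
\end{definition}

The next lemma is a form of Flanders' observation~\cite{Flanders} that, in a linear space of matrices, every member maps the kernel of a generic member into the image of that generic member.

\begin{lemma}\label{lem:rank}
If $\omega\in S_4(G,X)$, then $\rank\omega_X\le s_3(G)+3|V\setminus X|$.
\end{lemma}

\begin{proof}
The entries of $\omega$ are rational functions. Fix $u\in V$, and let $\omega'$ be the $1$-chain of $G$ obtained by applying $\partial/\partial x_{4u}$ to each entry. Differentiating the equations $\omega_Xx_i=0$ gives
\[
\omega'_Xx_i=0\quad(i=1,2,3),\qquad \omega'_Xx_4+\omega_Xe_u=0 .
\]
Hence $\omega'\in S_3(G,X)$, and column $u$ of $\omega_X$ lies in the space
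\[
\{\eta_Xx_4:\eta\in S_3(G,X)\}.
\]
This space does not depend on $u$, so $\rank\omega_X\le\dim S_3(G,X)$. Finally, $S_3(G)$ is cut out of $S_3(G,X)$ by $3|V\setminus X|$ linear equations.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose $G$ embeds in a surface of Euler genus $g$. If $\omega\in S_4(G,X)$ and $\rank\omega_X=\rho$, then $\omega_X$ has at most $8\rho+g$ nonzero rows.
\end{lemma}

\begin{proof}
Choose disjoint sets $R_1,\dots,R_4\subseteq V$ in turn, so that the columns of $\omega_X$ indexed by $R_j$ are a basis for the span of all the columns outside $R_1\cup\dots\cup R_{j-1}$. Their union $R$ has at most $4\rho$ elements.

We claim that every nonzero row $v$ of $\omega_X$ has at least four nonzero entries in the columns of $R$. If all its nonzero entries are in these columns, this follows from Lemma~\ref{lem:degree}. Otherwise $\omega_{vu}\ne0$ for some $u\notin R$. For each $j$, column $u$ is spanned by the columns in $R_j$, so one of these columns is nonzero in row $v$. This proves the claim.

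Let $Y$ be the set of vertices in $X\setminus R$ whose row is nonzero. By the claim, $G$ has at least $4|Y|$ edges between $Y$ and $R$. These edges form a bipartite graph, so $4|Y|\le2(|Y|+|R|)+2g$, that is, $|Y|\le|R|+g$. The number of nonzero rows is at most $|Y|+|R|\le8\rho+g$.
\end{proof}

\begin{proposition}\label{prop:relative}
Let $K$ be a triangulation of a surface of Euler genus $g$ with vertex set $V$, let $G$ be a spanning subgraph of $K$, and let $X\subseteq V$. Then at most $24|V\setminus X|+25g$ vertices of $X$ are incident to an edge on which some member of $S_4(G,X)$ is nonzero.
\end{proposition}

\begin{proof}
Since $\KK$ is infinite, a single $\omega\in S_4(G,X)$ is nonzero on all such edges. By Corollary~\ref{cor:read} we have $s_3(G)\le s_3(K)=3g$. By Lemmas~\ref{lem:rank} and~\ref{lem:count}, $\omega_X$ has at most $8(3g+3|V\setminus X|)+g$ nonzero rows.
\end{proof}

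\begin{proof}[Proof of Theorem~\ref{thm:support}]
Apply Proposition~\ref{prop:relative} to the graph of $K$, with $X=V$.
\end{proof}

\begin{remark}
The linear order of the bound is optimal. The complete graph $K_m$ is shifted, so $s_4(K_m)=\binom{m-4}{2}$ for $m\ge4$. In particular $K_6$ has a nonzero $4$-stress, which uses all six vertices by Lemma~\ref{lem:degree}. As $K_6$ embeds in a M\"obius strip, the nonorientable surface of Euler genus $g$ contains $g$ disjoint copies of it. They extend to a triangulation by Lemma~\ref{lem:complete} below.
\end{remark}

\section{An Algorithm for Shifting a Surface}\label{sec:alg}

Theorem~\ref{thm:support} does not say where the stresses are. We locate them by deleting edges that are unstressed for a local reason. The sets in the next definition play the role of the critical regions of~\cite{KN}, but we will not have to classify them. Let $r$ be the constant of Lemma~\ref{lem:sep}.

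\begin{definition}
A \emph{cluster} of a graph $G$ is a nonempty set $X$ of at most $r$ vertices, each of degree at most $r$, that induces a connected subgraph. An edge that meets $X$ is \emph{$X$-removable} if every member of $S_4(G,X)$ vanishes on it. The graph $G$ is \emph{reduced} if no cluster $X$ has an $X$-removable edge.
\end{definition}

For $k\ge4$ we have $S_k(G)\subseteq S_4(G,X)$, so deleting a removable edge does not change $S_k(G)$. Whether an edge is $X$-removable depends only on the edges that meet $X$. There are at most $r^2$ of them, so this is decided in constant time by a symbolic computation of bounded size.

\begin{proposition}\label{prop:kernel}
A reduced spanning subgraph $H$ of a triangulation of a surface of Euler genus $g$ has $O(g)$ edges.
\end{proposition}

\begin{proof}
Let $N$ be the number of non-isolated vertices of $H$. Apply Lemma~\ref{lem:sep} to the graph they induce, obtaining a set $Z$, and put $X=V\setminus Z$. Every component of $H-Z$ is a cluster.

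Let $e$ be an edge that meets $X$, and let $X'$ be the component it meets. Since $H$ is reduced, some $\omega\in S_4(H,X')$ is nonzero on $e$. Set the coefficients of $\omega$ to zero on all edges that avoid $X'$. The rows in $X'$ do not change, and the rows in $X\setminus X'$ become zero, as no edge joins $X'$ to $X\setminus X'$. We obtain a member of $S_4(H,X)$ that is nonzero on $e$.

Proposition~\ref{prop:relative} now gives $N-|Z|\le24|Z|+25g$. Hence
\[
N\le25|Z|+25g\le N/2+25(C_0+1)g .
\]
So $N=O(g)$, and $H$ has at most $3N+3g=O(g)$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The input is the list of triangles of $K$. We use a random access machine on which operations with $O(\log n)$-bit integers take constant time. The algorithm is as follows.

\medskip
\underline{Step 1.} Delete removable edges from the graph of $K$ until a reduced graph $H$ is left.

\underline{Step 2.} Find a basis of the $2$-chains whose boundary is supported on $H$, and compute the boundaries of its members.

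\underline{Step 3.} Compute $s_k$ and $t_k$ for all $k\ge4$.

\underline{Step 4.} Write down $\Delta(K)$ using Corollary~\ref{cor:read}.
\medskip

The incidences among vertices, edges and triangles are found in time $O(n+g)$ by radix sort, and Step~4 takes the same time. We go through the other steps.

In Step~1 we maintain adjacency lists, degrees, and a queue, which initially holds all the vertices. While the queue is nonempty, remove a vertex $v$ from it and examine all the clusters that contain $v$. There are $O(1)$ of them, and they are found in time $O(1)$ by searching through vertices of degree at most $r$. If one of them has a removable edge, delete one such edge $e$, and add $v$ and both ends of $e$ to the queue.

Deleting $e$ does not affect whether a set disjoint from $e$ is a cluster, nor which edges are removable for it. So after each round, every cluster with a removable edge has a vertex in the queue, and the final graph $H$ is reduced. Each deletion adds three entries to the queue, so Step~1 takes time $O(n+g)$. We have $S_k(K)=S_k(H)$ for all $k\ge4$. By Proposition~\ref{prop:kernel}, the number $m$ of edges of $H$ is $O(g)$.

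For Step~2, delete from the dual graph of $K$ the $m$ edges dual to those of $H$, and call the components \emph{regions}. There are at most $m+1$ of them. The boundary of a $2$-chain $c$ is supported on $H$ exactly when, for every edge outside $H$, the contributions of its two triangles cancel. So on each region $D$, the coefficient of one triangle determines all the others. Give one triangle of $D$ the coefficient $1$ and propagate. If this leads to a conflict, then every such $c$ vanishes on $D$. Otherwise it produces a chain $c_D$ with coefficients $\pm1$ on $D$. The chains $c_D$ form the required basis. They and their boundaries are found in total time $O(n+g)$.

For Step~3, fix $k\ge4$. Repeatedly delete vertices of degree at most $k$ from $H$, and let $H_k$ be what remains. Then $S_k(K)=S_k(H_k)$ by Lemma~\ref{lem:degree}. The graph $H_k$ has at most $2m/(k+1)$ vertices. So its $k$-stresses are defined by at most $2m$ equations, which involve at most $2m$ of the indeterminates $x_{iv}$, and $s_k$ is the nullity of this system. Similarly, $t_k$ is the nullity of a system whose unknowns are the coefficients of $c=\sum_Da_Dc_D$. Its equations say that $\partial c$ vanishes on the edges of $H$ outside $H_k$, and that the restriction of $\partial c$ to $H_k$ is a $k$-stress.

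Both matrices have $O(g)$ rows and columns, and their entries are affine linear forms in $O(g)$ indeterminates with bounded integer coefficients. Such a matrix has $2^{O(g)}$ minors. Each minor is a polynomial of degree $O(g)$ in $O(g)$ indeterminates, so it has $2^{O(g)}$ terms, and the bit length of its coefficients is polynomial in $g$. We compute all the minors in order of size by Laplace expansion, which gives the rank in time $2^{O(g)}$. We stop at the first $k$ for which $H_k$ is empty, since $s_k=0$ and $t_k=\beta_2$ from then on. This happens after at most $m+1$ values of $k$.

The total time is $O(n+g)+2^{O(g)}=O(n)+2^{O(g)}$.
\end{proof}

\section{The Possible Shiftings}\label{sec:list}

We now go in the opposite direction, and complete an embedded graph to a triangulation without creating stresses.

\begin{lemma}\label{lem:complete}
Let $H$ be a graph with $m\ge2$ edges and no isolated vertices, embedded in a surface $\Sigma$ of Euler genus $g$. Then $\Sigma$ has a triangulation $K$ with $O(m+g)$ vertices that contains the embedded graph $H$ as a subcomplex and satisfies $S_k(K)=S_k(H)$ for all $k\ge4$. If the embedding is cellular and is given by its face boundaries, then $K$ can be constructed in polynomial time.
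\end{lemma}

\begin{proof}
The embedding has $F\le2m$ faces. Each is the interior of a compact connected $2$-manifold with nonempty boundary, so it can be cut into a single disk by arcs that end at vertices of $H$. Adding these arcs gives a cellularly embedded multigraph with the same vertices and with $F$ faces. By Euler's formula it has $O(m+g)$ edges. Subdivide each added arc twice to get a simple graph $M\supseteq H$. As $M$ is connected and has at least two edges, each face has a boundary walk $v_1v_2\cdots v_\ell$ with $\ell\ge3$.

Inside such a face add vertices $a_1,\dots,a_\ell,z$ and the triangles
\[
v_iv_{i+1}a_i,\qquad a_iv_{i+1}a_{i+1},\qquad a_ia_{i+1}z\qquad(i\in\mathbb Z/\ell).
\]
This creates no loops or parallel edges, and different triangles have different vertex sets. So we get a triangulation $L\supseteq H$ of $\Sigma$ with $O(m+g)$ edges.

Now perform a stellar subdivision at each edge of $L$ that is not in $H$, one after another, and call the result $K$. Each subdivision deletes that edge and adds a vertex of degree four. So the graph of $K$ is built from $H$ by adding vertices one at a time, each joined to at most four earlier ones. Lemma~\ref{lem:degree} gives $S_k(K)=S_k(H)$ for $k\ge4$.
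\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $K$ triangulate $\Sigma$. Let $H$ consist of the edges on which some $4$-stress is nonzero, or of any two edges if there is no such stress. Then $S_k(H)=S_k(K)$ for $k\ge4$, and $H$ has $O(g)$ edges by Theorem~\ref{thm:support}. Lemma~\ref{lem:complete} gives a triangulation $K'\supseteq H$ with at most $Cg$ vertices and the same $k$-stresses. Subdividing triangles adds vertices of degree three and creates no $4$-stress, so we can give $K'$ any number $n\ge Cg$ of vertices. The map $S_k(H)\to H_1(\Sigma;\KK)$ depends only on the embedding of $H$. By \eqref{eq:tk} and Corollary~\ref{cor:read}, $\Tail(K')=\Tail(K)$.

To compute $\mathcal L(\Sigma)$, it is therefore enough to run the algorithm on all triangulations of $\Sigma$ with $\lceil Cg\rceil$ vertices. Each has $O(g)$ triangles, so they can be enumerated in time $2^{O(g\log(g+1))}$.

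A tail is determined by the sequences $(s_{a-1}-s_a)_{a\ge4}$ and $(t_{a-1}-t_a)_{a\ge4}$. Both are nonincreasing by shiftedness, and both have sum at most $3g$. An integer $N$ has $2^{O(\sqrt N)}$ partitions, so $|\mathcal L(\Sigma)|\le2^{O(\sqrt g)}$.

For the lower bound, let $g$ be large. Then $K_{j+5}$ embeds in $\Sigma$ for some $j=\Omega(\sqrt g)$, as one sees by using one handle for each edge. Take any nonempty subset $\{a_5>a_6>\dots>a_\ell\}$ of $[j]$. Define a graph on $[a_5+5]$ by joining $1,2,3,4$ to all other vertices, and joining $k$ to $k+1,\dots,k+a_k$ for $5\le k\le\ell$. This graph is shifted, so $s_{k-1}-s_k$ equals $a_k$ for $5\le k\le \ell$, and equals $0$ for $k>\ell$. Applying Lemma~\ref{lem:complete} to these subgraphs of $K_{j+5}$ gives $2^j-1$ different tails.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conj}]
We first find an embedded graph $H$ for which the map $\varphi\colon S_4(H)\to H_1(\Sigma;\KK)$ is neither injective nor surjective. Since $g\ge3$, the surface $\Sigma$ is the connected sum of a torus and another surface. If $\beta_1\ge3$, embed $H=K_7$ in the punctured torus. Then $s_4(H)=3$ and $\rank\varphi\le2$. If $\beta_1<3$, then $g=3$, $\F=\Q$ and $\beta_1=2$, and $\Sigma$ is a punctured torus glued to a M\"obius strip. Embed $H=K_6$ in the strip. Twice the core of the strip is homologous to the boundary of the punctured torus, so $\varphi=0$, while $s_4(H)=1$.

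Let $K$ be given by Lemma~\ref{lem:complete}. By \eqref{eq:tk} we have $t_4>\beta_2$, so $\Delta(K)$ contains a triangle $\{1,a,b\}$ with $5\le a<b$. Hence it contains $\{1,5,6\}$. On the other hand,
\[
(s_3-s_4)-(t_3-t_4)=g-1+\beta_2-\rank\varphi=\beta_1-\rank\varphi>0 .
\]
So for $b=4+s_3-s_4$, Corollary~\ref{cor:read} gives $\{4,b\}\in\Delta(K)$ and $\{1,4,b\}\notin\Delta(K)$. Take $\sigma=\{4,b\}$ and $\sigma'=\{5,6\}$.
\end{proof}

\section{Unbounded Genus}\label{sec:hard}

In this section SDIT is taken over $\F$, with integer coefficients written in binary when $\F=\Q$. In view of Lemma~\ref{lem:complete}, it is enough to encode a symbolic matrix in the $k$-stresses of some graph. We are free to let $k$ grow with the matrix, which keeps the construction short.

\begin{lemma}\label{lem:encode}
Let $M$ be an $\ell\times m$ matrix, each of whose entries is $0$ or an indeterminate $y_s$, with repetitions allowed. In polynomial time one can construct a connected graph $G$ and integers $k\ge4$ and $\kappa$ such that $\dim\ker M=s_k(G)+\kappa$.
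\end{lemma}

\begin{proof}
Adding zero rows, we may assume $\ell\ge3$. Put $I=\{0,\dots,\ell\}\times[m]$ and $k=|I|$. A \emph{motion} of a graph $G=(V,E)$ assigns a linear functional $\mu_v$ on $\KK^k$ to each vertex, so that $\mu_u(P_v)=\mu_v(P_u)$ for every edge $uv$. This system is the transpose of the one that defines $k$-stresses, so the space of motions has dimension $k|V|-|E|+s_k(G)$. We build $G$ from three kinds of pieces.

\underline{The base.} Start with a clique $Q$ on $k+1$ vertices $q_\iota$, $\iota\in I\cup\{*\}$. Every symmetric bilinear form $B$ gives a motion $\mu_v=B(P_v,\cdot)$ of $G$, and different forms give different motions of $Q$. Since $s_k(Q)=0$ by Lemma~\ref{lem:degree}, the motions of $Q$ form a space of dimension $\binom{k+1}2$, so all of them arise in this way. Call a motion of $G$ \emph{grounded} if it vanishes on $Q$. The space of grounded motions thus has dimension
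\begin{equation}\label{eq:grounded}
k|V|-|E|+s_k(G)-\binom{k+1}{2}.
\end{equation}
There is a linear dependence $\sum_{\iota\in I\cup\{*\}}\alpha_\iota P_{q_\iota}=0$ with all $\alpha_\iota\ne0$. We use $\mu[\iota]=\alpha_\iota\,\mu(P_{q_\iota})$, $\iota\in I$, as coordinates of a functional $\mu$. For a grounded motion, an edge $vq_\iota$ with $\iota\in I$ imposes $\mu_v[\iota]=0$, and an edge $vq_*$ imposes $\sum_{\iota\in I}\mu_v[\iota]=0$.

\underline{Multipliers.} Let $v\neq w$ be vertices and let $\emptyset\ne J\subseteq I$. The \emph{multiplier} $(v,w,J)$ has new vertices $z_1,\dots,z_{k-1}$, each joined to all $q_\iota$ with $\iota\in J$, and new vertices $u_1,\dots,u_k$, each joined to all of $v,w,z_1,\dots,z_{k-1}$. These $2k-1$ vertices get no other edges. Write
\[
P_v=\lambda P_w+\sum_j\gamma_jP_{z_j};
\]
all the coefficients are nonzero. The $k+1$ equations for $\mu_{u_i}$ have at most one solution, and they have one exactly when $\mu_v-\lambda\mu_w-\sum_j\gamma_j\mu_{z_j}$ vanishes at $P_{u_i}$. The $P_{u_i}$ form a basis, so together they impose
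\[
\mu_v-\lambda\mu_w=\sum_j\gamma_j\mu_{z_j}.
\]
The only other condition on $\mu_{z_j}$ is that its coordinates in $J$ vanish. Hence given values $\mu_v,\mu_w$ extend to the new vertices exactly when
\[
\mu_v[\iota]=\lambda\,\mu_w[\iota]\quad\text{for all }\iota\in J,
\]
and then the extensions form an affine space of dimension $(k-2)(k-|J|)$.

By Cramer's rule,
\[
\lambda=\det(P_v,P_{z_1},\dots,P_{z_{k-1}})/\det(P_w,P_{z_1},\dots,P_{z_{k-1}}).
\]
Substituting $P_v$ for $P_{z_1}$ kills the numerator but not the denominator, so $\lambda$ depends on the indeterminates of $z_1$. It is therefore transcendental over the field generated by all the other indeterminates, which contains the factors $\lambda$ of the other multipliers. So the factors of all the multipliers are algebraically independent over $\F$.

\underline{Adders.} The \emph{adder} $(w,J)$ consists of a new vertex $o$, joined to $q_*$ and to all $q_\iota$ with $\iota\in I\setminus J$, together with a multiplier $(o,w,J)$. It determines $\mu_o$ from $\mu_w$, and the only condition it imposes on $\mu_w$ is $\sum_{\iota\in J}\mu_w[\iota]=0$.

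\underline{The graph.} Take $Q$ and two more vertices $v,w$, and add the following.
\begin{itemize}
\item For all $i\in[\ell]$ and $j\in[m]$, an adder $(w,\{(0,j),(i,j)\})$. These say that for some $\xi\in\KK^m$ we have $\mu_w[0,j]=-\xi_j$, and $\mu_w[i,j]=\xi_j$ for $i\ge1$.
\item For each $y_s$ that occurs in $M$, a multiplier $(v,w,J_s)$, where $J_s$ is the set of positions of $y_s$ in $M$. Let $\lambda_s$ be its factor. For each $\iota\in I$ that lies in no $J_s$, add also the edge $vq_\iota$. These say that $\mu_v[0,j]=0$, and $\mu_v[i,j]=M_{ij}(\lambda)\xi_j$ for $i\ge1$, where $M(\lambda)$ is obtained by substituting $\lambda_s$ for $y_s$.
\item For each $i\in[\ell]$, an adder $(v,\{i\}\times[m])$. These say that $M(\lambda)\xi=0$.
\end{itemize}
The resulting graph $G$ is connected and has polynomial size. Its space of grounded motions has dimension $\dim\ker M(\lambda)+\sum(k-2)(k-|J|)$, where the sum is over all multipliers, including those inside adders. By algebraic independence, $\dim\ker M(\lambda)=\dim\ker M$. Comparison with \eqref{eq:grounded} gives $\kappa$.
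\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $A$ be an instance of SDIT in indeterminates $y_1,y_2,\dots$. The entries of $A\xi$ can be computed from those of $\xi$ by polynomially many steps of the forms $\zeta=-\zeta'$, $\zeta=-\zeta'-\zeta''$ and $\zeta=-y_s\zeta'$. Here $\zeta$ is a new unknown and $\zeta',\zeta''$ are distinct earlier ones; integer coefficients are produced by copying and repeated doubling. Write the steps as equations $\zeta+\zeta'=0$, $\zeta+\zeta'+\zeta''=0$ and $\zeta+y_s\zeta'=0$, and add equations that set the outputs to zero. This system has the same nullity as $A$, and each of its coefficients is $0$, $1$ or some $y_s$. Replacing every $1$ by a new indeterminate $y_0$ homogenizes the matrix and preserves its rank. We obtain a matrix $M$ as in Lemma~\ref{lem:encode}, and hence $G$, $k$ and $\kappa$.

Choose any cyclic order of the edges at each vertex of $G$. This defines a cellular embedding in an orientable surface. Lemma~\ref{lem:complete} turns it, in polynomial time, into a triangulation $K$ with $s_k(K)=s_k(G)$. By Lemma~\ref{lem:dictionary}, $\det A\ne0$ if and only if exactly $-\kappa$ edges of $\Delta(K)$ are disjoint from $[k]$.

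Conversely, $\Delta(K)$ is determined by the numbers $s_k$ and $t_k$ with $k\le n$. Each is the nullity of a matrix of affine linear forms of polynomial size, so it is enough to compute ranks of such matrices. Pad the matrix with zeros to a square one, of size $N$. For $0\le j\le N$, its rank is at least $N-j$ exactly when it becomes nonsingular after adding $j$ rows and $j$ columns of new indeterminates. This is an instance of SDIT.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\textbf{The constants.} The constant $r$ comes from separator theorems and is large, so the algorithm as stated is not practical. Its output is correct for any value of $r$, since only the bound on the size of $H$ uses Lemma~\ref{lem:sep}. It would be useful to know the least $r$ for which Proposition~\ref{prop:kernel} holds, and the best constant in Theorem~\ref{thm:support}, which lies between $6$ and $25$.

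\textbf{Explicit lists.} Theorem~\ref{thm:list} computes $\mathcal L(\Sigma)$, but it does not describe it in closed form, as \cite{KN} does for $g\le2$. We do not know such a description for general $g$.

\textbf{Odd characteristic.} Our results do not cover nonorientable surfaces in odd characteristic. The only obstacle to extending Theorems~\ref{thm:alg}, \ref{thm:support} and~\ref{thm:list} to this case is Proposition~\ref{prop:area}, whose proof uses a fundamental cycle.

\appendix
\section{Area Rigidity}

We prove Proposition~\ref{prop:area}. Its translation into a rigidity statement is due to Bulavka, Nevo and Peled~\cite{BNPvolume}. The argument combines Fogelsanger's decomposition of a minimal cycle~\cite{Fog} with the degeneration used for vertex splitting in \cite{Whiteley,BNPvolume}.

Put $p_v=(x_{2v},x_{3v})$, and write $[\cdot,\cdot]$ for the $2\times2$ determinant. For $m\colon V\to\KK^2$, let $D_m$ be the coboundary of the $1$-cochain $ab\mapsto[m_a,p_b]+[p_a,m_b]$ on the full simplex on $V$. Explicitly,
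\[
D_m(abc)=[m_b-m_a,p_c-p_a]+[p_b-p_a,m_c-m_a].
\]
Being a coboundary, $D_m$ vanishes on every $2$-cycle.

Call $m$ a \emph{flex} of a set of triangles if $D_m$ vanishes on each of them. The maps $m_a=Ap_a+\tau$, with $A$ a $2\times2$ matrix of trace zero and $\tau\in\KK^2$, are the \emph{trivial} flexes. On three or more vertices they form a space of dimension $5$. A set of triangles is \emph{rigid} if every flex is trivial on its vertices. A single triangle is rigid, since it imposes one nonzero condition on a space of dimension $6$. Rigidity is a rank condition, so it is unchanged if the coordinates of the $p_v$ are replaced by any other elements that are algebraically independent over $\F$.

\begin{lemma}\label{lem:cycle}
Let $c$ be a nonzero $2$-cycle with coefficients in $\F$, whose support is minimal among such cycles. Then $\supp c$ is rigid.
\end{lemma}

\begin{proof}
We use induction on the size of the vertex set $V$ of $\supp c$. Fix a triangle $uvw_0\in\supp c$.

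\underline{Step 1: the decomposition.} Let $\pi$ be the simplicial map that sends $v$ to $u$ and fixes the other vertices. Let $Y$ be the set of triangles of $\supp c$ that do not contain the edge $uv$. Let $\mathcal N$ be the space of $\F$-chains $\gamma$ supported on $Y$ for which $\pi_*\gamma$ is a cycle. The restriction of $c$ to $Y$ lies in $\mathcal N$. So it is a sum of nonzero members of $\mathcal N$ of minimal support, which we call \emph{pieces}.

For a piece $\gamma$, the set $\pi(\supp\gamma)$ is rigid. Indeed, suppose $\supp\gamma$ contains two triangles $uab$ and $vab$. Their difference lies in $\mathcal N$, so they make up the whole support, and the image is a single triangle. Otherwise $\pi$ is injective on the triangles of $\supp\gamma$. Then $\pi_*\gamma$ is a cycle of minimal support on fewer vertices, and induction applies.

The $1$-cycle $\partial\gamma$ lies in the kernel of $\pi_*$, which is spanned by $uv$ and the chains $\partial(uvw)$. As $uv$ is not a cycle, $\partial\gamma=\sum_{w\ne u,v}\gamma_w\,\partial(uvw)$ for some $\gamma_w\in\F$. The edge $uv$ does not occur in $\partial\gamma$, so $\sum_w\gamma_w=0$. Put
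\[
W(\gamma)=\{w:\gamma_w\ne0\},\qquad \gamma^+=\gamma-\sum_w\gamma_w\,uvw .
\]
Then $\gamma^+$ is a cycle. If $W(\gamma)$ is nonempty, then it has at least two elements, and $u$, $v$ and all elements of $W(\gamma)$ are vertices of $\supp\gamma$. Also $c=\sum_\gamma\gamma^+$, summed over the pieces, because the difference is a cycle all of whose triangles contain $uv$.

\underline{Step 2: the degeneration.} Replace $p_v$ by $p_u+\varepsilon d$, where $\varepsilon$ and the two coordinates of $d$ are new indeterminates. The coordinates remain algebraically independent. Suppose $\supp c$ has a nontrivial flex $m$. Subtracting a trivial flex, we may assume $m_u=m_v=m_{w_0}=0$. After scaling, $m$ is polynomial in $\varepsilon$ and its value $m^0$ at $\varepsilon=0$ is nonzero. At $\varepsilon=0$ the vertices $u$ and $v$ have the same position and the same value of $m$, so $m^0$ is a flex of $\pi(Y)$. Let $W_0$ be the set of vertices $w\ne u,v$ with $m^0_w=0$.

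We claim that if $\gamma$ is a piece and $W(\gamma)$ contains some $w\in W_0$, then $m^0$ vanishes on all vertices of $\supp\gamma$. Write $q_a=p_a-p_u$. By Step~1 there is a matrix $A$ of trace zero with $m^0_a=Aq_a$ for all vertices $a\ne v$ of $\supp\gamma$. Since $Aq_w=0$ and the trace is zero, $A$ has the form $y\mapsto\lambda[q_w,y]\,q_w$ for a scalar $\lambda$.

Now $D_m$ vanishes on the cycle $\gamma^+$ and on each triangle of $Y$, while $D_m(uva)=\varepsilon[d,m_a]$. Hence $\sum_a\gamma_a[d,m_a]=0$. At $\varepsilon=0$ this reads
\[
\lambda\,\Bigl[q_w,\sum_a\gamma_aq_a\Bigr]\,[d,q_w]=0 .
\]
Both determinants are nonzero, the first because $W(\gamma)$ has an element other than $w$. So $\lambda=0$, which proves the claim.

\underline{Step 3: minimality.} Let $c'$ be the sum of the cycles $\gamma^+$ over those pieces for which $W(\gamma)$ meets $W_0$. By the claim, $m^0$ vanishes on all vertices of $\supp c'$. In particular, $uvw$ does not occur in $c'$ when $w\notin W_0$. When $w\in W_0$, every piece with $\gamma_w\ne0$ is included in the sum, so $uvw$ has the same coefficient in $c'$ as in $c$. Thus $\supp c'\subseteq\supp c$, and $c'\ne0$ because $w_0\in W_0$. By minimality the two supports are equal. So $m^0=0$, a contradiction.
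\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:area}]
Suppose first that $\F=\F_2$ or that the surface is orientable. The fundamental cycle of $K$ has minimal support, so by Lemma~\ref{lem:cycle} the map $m\mapsto D_m|_K$ has rank $2n-5$. The entries of its matrix are polynomials with integer coefficients. So for $\F=\Q$ its rank is at least its rank for $\F=\F_2$, and it is again $2n-5$, for every surface.

For a $2$-chain $c$ of $K$ with $\omega=\partial c$, we have
\[
\langle c,D_m\rangle=\sum_a\Bigl[m_a,\sum_b\omega_{ab}p_b\Bigr],
\]
and $\omega x_1=0$ holds automatically. So $T_3(K)$ is the annihilator of the cochains $D_m|_K$, and it has codimension $2n-5$. By Lemma~\ref{lem:dictionary}, $\Delta(K)$ contains $2n-5$ triangles $\{1<a<b\}$ with $a\le3$. These are all such triples, and $\{1,3,n\}$ is one of them.
\end{proof}

\end{document}
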